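\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sbar}{\overline{\mathcal{S}}}
\newcommand{\Stab}{S^2\times S^2}
\newcommand{\StabTwist}{\C P^2\#\overline{\C P^2}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Int}{int}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\title{From internal to external stabilization of surfaces by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

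\begin{document}

\begin{abstract}
Suppose that two surfaces in a 4-manifold agree near a loop $\gamma$ and
become isotopic, relative to a neighborhood of $\gamma$, when a tube is added
across $\gamma$. Malech proved that they are then isotopic after one connected
sum with $\Stab$ or $\StabTwist$, provided that a push off of $\gamma$ is
nullhomotopic in their complement. We give a simpler proof of his theorem in
full. The external isotopy is the conjugate of the internal one by an explicit
diffeomorphism, whose essential part is a translation in the disk factor of
$D^2\times S^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

In this note $X$ is a smooth, connected, oriented 4-manifold, with or without
boundary. \emph{Surfaces} in $X$ are smooth, compact and properly embedded.
Two surfaces that are not smoothly isotopic may become so when we enlarge
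either the surfaces or the manifold. An \emph{internal stabilization} adds a
tube to a surface, by surgery along an embedded 3-dimensional 1-handle. It is
\emph{trivial} if the handle lies in a small ball about a point of the surface
and respects an orientation of the surface in that ball. An \emph{external
stabilization} replaces $X$ with $X\#B$, where $B$ is $\Stab$ or $\StabTwist$.

\begin{definition}
Surfaces $\Sigma_1,\Sigma_2\subseteq X$ are \emph{trivially internally
1-stably isotopic} if one trivial internal stabilization of each makes them
isotopic. They are \emph{$B$-stably isotopic} if they are isotopic in $X\#B$,
the sum being taken in a ball that misses both.
\end{definition}

Baykur and Sunukjian \cite{BS} showed that a single internal stabilization
undoes many constructions of exotic surfaces. Auckly, Kim, Melvin, Ruberman
and Schwartz \cite{AKMRS} showed that a single external stabilization suffices
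for homologous closed oriented surfaces of equal genus with simply connected
complements. Galvin, Orson and Powell \cite{GOP} treat topologically isotopic
surfaces with much more general complements, allowing any number of copies of
$\Stab$. One stabilization does not always suffice: Hayden, Kang and Mukherjee
\cite{HKM} found exotic spheres that survive one tube, and also one copy of
$\Stab$. Malech \cite{M} gave a condition under which an internal result
implies an external one. He applied it to rim surgery and its variants, where
the complements need not be simply connected.

\subsection{Main result}
We reprove Malech's theorem. The remaining terms in its statement are recalled
in Definitions \ref{def: standard}, \ref{def: across} and \ref{def: set}.

\begin{mainthm}[{\cite[Theorem A]{M}}]\label{thm: A}
Let $\gamma\subseteq X$ be a framed simple loop and let $\Sigma_1,\Sigma_2$ be
$\nu\gamma$-standard surfaces. If they are internally $\gamma$-stably
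isotopic, then
\begin{enumerate}
\item they are trivially internally 1-stably isotopic;
\item they are $B$-stably isotopic for every $B$ in the extended stabilization
set $\Sbar(\Sigma_1,\Sigma_2,\gamma)\subseteq\{\Stab,\StabTwist\}$.
\end{enumerate}
If the given isotopy is relative to $\partial X$, so are the resulting ones.
Finally, $\Sbar(\Sigma_1,\Sigma_2,\gamma)$ is nonempty exactly when some push
off of $\gamma$ is nullhomotopic in $X\setminus(\Sigma_1\cup\Sigma_2)$.
\end{mainthm}

The proof is completed in Section \ref{sec: proof}. The only earlier proof
known to us is Malech's. (His thesis \cite{Mthesis} is on the same results;
our comparison refers only to the text of \cite{M}.) He performs surgery on a
push off of $\gamma$ and builds a compressing 2-handle for $\gamma$ in the
surgered manifold $X^*$. He compresses each surface, recovers it by tubing
along the cocore, and then moves this tube to the position required by the
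hypothesis. The result is a chain of three isotopies in $X^*$.

We keep two of his ideas: the surgery on the push off, and the extension of
the given isotopy by the identity over the surgered region. The rest is
replaced by the observation that, in polar coordinates, \emph{the annulus
around $\gamma$ is a translate of the tube across $\gamma$}. This yields a
diffeomorphism $\Psi$, independent of the surfaces, such that if $G_t$ is the
given isotopy then the required one is
\[
\Psi^{-1}\circ G_t\circ\Psi .
\]
No surface is compressed and no tube is reattached.
Table \ref{table} compares the two arguments.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{0.19\textwidth}|p{0.41\textwidth}|p{0.29\textwidth}|}
\hline
Step & In \cite{M} & In this note\\ \hline
Isotopy in $X^*$ &
Compress, tube again, move the tube (2.1.2--2.1.5, 2.1.9) &
One conjugation (\ref{prop: Psi}, \ref{cor: conjugate})\\ \hline
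Other framings &
Stated as a remark (2.1.8) &
Proved by linearization (\ref{lem: framing})\\ \hline
When $\Sbar\neq\emptyset$ &
Band sums of framed loops and slides over immersed disks (2.2.7--2.2.13) &
Homotopic loops are isotopic (Section \ref{sec: proof})\\ \hline
\end{tabular}
\medskip
\caption{The steps of the two proofs.}\label{table}
\end{table}

The polar coordinates are those of Milnor's description of surgery
\cite[\S3]{Milnor}, and moving a nullhomotopic loop into a ball is the
classical argument of \cite[Section 5.2]{GS}. Our observation is related to
the fact that surgeries on two dual caps give isotopic surfaces
\cite[Section 2.3]{FQ}, \cite[Lemma 2.6]{ST}, but we do not use that fact.

\subsection{Hypotheses and scope}
The hypotheses are those of \cite{M}. The surfaces may be disconnected or
nonorientable, $\gamma$ may separate them, and nothing is assumed about
fundamental groups. The band sums in \cite{M} also serve to compute which
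manifolds belong to $\Sbar$ in examples. Those computations are not part of
Theorem \ref{thm: A}, and we do not revisit them.

\subsection{Notation and conventions}
We regard $S^1\subseteq D^2$ as subsets of $\C$, and $S^2\subseteq D^3$ as
subsets of $\R^3$, with basis $e_1,e_2,e_3$ and coordinates $y_1,y_2,y_3$. The
diameter of $D^3$ from $-e_1$ to $e_1$ is $D^1$. Isotopies of surfaces are
smooth and ambient. An isotopy is \emph{relative to} a set if it fixes that
set pointwise at all times.

\subsubsection{Framed loops}
A \emph{framing} of a simple loop $\gamma\colon S^1\to\Int X$ is an
orientation preserving diffeomorphism $f\colon\nu\gamma\to S^1\times D^3$,
defined on a closed tubular neighborhood in $\Int X$, with
$f(\gamma(\theta))=(\theta,0)$. We put $\nu_r\gamma=f^{-1}(S^1\times rD^3)$.
\emph{Surgery} on the framed loop removes $\Int\nu\gamma$ and glues in
$D^2\times S^2$ by $f|_\partial$.

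\subsubsection{Standard facts}
We use the following textbook results.
\begin{enumerate}
\item[(a)] An isotopy of a compact submanifold extends to an ambient isotopy,
supported in any given neighborhood of the track of the part that moves
\cite[Chapter 8]{Hirsch}.
\item[(b)] Homotopic simple loops in a 4-manifold are isotopic, by general
position, and likewise for arcs. Closed tubular neighborhoods are unique up to
isotopy \cite[Chapter 4]{Hirsch}.
\item[(c)] Surgery on an unknotted loop in $S^4$ gives $\Stab$ or
$\StabTwist$, according to the framing \cite[Section 5.2]{GS}.
\end{enumerate}

\section{From the internal isotopy to the external one}

Section \ref{sec: idea} produces an isotopy in the manifold obtained by
surgery on a push off of $\gamma$. Section \ref{sec: sets} deduces
Theorem \ref{thm: A}.

\subsection{The main idea}\label{sec: idea}
Here is the argument in informal terms. Push the surface off $\gamma$ and
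perform surgery on $\gamma$. Inside the new $D^2\times S^2$ the surface
consists of two sheets $D^2\times\{\pm e_1\}$, joined by a neck over the center
of $D^2$. Translate the neck toward the edge of $D^2$. Away from the center we
now see the original surface with a tube across $\gamma$, and this is the only
region where the given isotopy moves anything.

The next two definitions are those of \cite{M}.

\begin{definition}\label{def: standard}
Identify $\nu\gamma$ with $S^1\times D^3$ by the framing $f$. A surface
$\Sigma$ is \emph{$\nu\gamma$-standard} if
$\Sigma\cap\nu\gamma=S^1\times D^1$. The \emph{small push off} of $\gamma$ is
$\overline\gamma=S^1\times\{\frac14e_2\}$. Its tubular neighborhood is
$\nu\overline\gamma=S^1\times b$, where $b=\frac14e_2+\frac18D^3$, and its
framing is $(\theta,\frac14e_2+\frac18y)\mapsto(\theta,y)$. We write $X^*$ for
the result of surgery on $\overline\gamma$. A $\nu\gamma$-standard surface
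misses $\nu\overline\gamma$, so it is also a surface in $X^*$.
\end{definition}

\begin{definition}\label{def: across}
Let $\Sigma$ be $\nu\gamma$-standard. Take a 1-handle in the shell
$\Int\nu\gamma\setminus\nu_{1/2}\gamma$ that respects an orientation of the
annulus $S^1\times D^1$, and whose core lies in the slice $\{1\}\times D^3$ and
joins the two sides of $\gamma$ in the annulus. Surgery on $\Sigma$ along it
gives the \emph{stabilization across $\gamma$}, denoted $\Sigma'$. Two
$\nu\gamma$-standard surfaces $\Sigma_1,\Sigma_2$ are \emph{internally
$\gamma$-stably isotopic} if $\Sigma_1'$ and $\Sigma_2'$ are isotopic relative
to $\nu_{1/2}\gamma$.
\end{definition}

\begin{rem}
The definition presupposes that $\Sigma'$ is independent of the handle, up to
isotopy supported in the shell. We recall the usual reason \cite{Boyle}. Two
cores differ up to homotopy by meridians of $\Sigma$, which are removed by
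turning one foot around $\Sigma$. Hence the cores are isotopic. A core is
thickened by a field of oriented 2-planes in its rank 3 normal bundle,
prescribed at the ends, and this field is unique up to homotopy because
$\pi_1(S^2)=1$. So we may choose a convenient handle.
\end{rem}

\begin{constr}\label{constr: model}
Use polar coordinates to identify
\begin{equation}\label{eq: polar}
S^1\times(D^3\setminus\{0\})=(D^2\setminus\{0\})\times S^2,\qquad
(\theta,rx)\longleftrightarrow(r\theta,x),
\end{equation}
where $0<r\le1$ and $x\in S^2$. Let $Y=(X\setminus\gamma)\cup(D^2\times S^2)$,
glued by \eqref{eq: polar}. This is the result of surgery on $\gamma$ itself.
With $P=\frac12D^2\times S^2$ we have
$Y\setminus P=X\setminus\nu_{1/2}\gamma$.

Let $I=\{x\in S^2: x_2\le0,\ x_3=0\}$, a semicircle with ends $\pm e_1$. For
$p\in\{0,\frac34\}$ let $d_p=p+\frac16D^2$, and consider the two sheets joined
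by a neck over $d_p$:
\[
T_p=\big((D^2\setminus d_p)\times\{\pm e_1\}\big)\cup(\partial d_p\times I)
\ \subseteq\ D^2\times S^2 .
\]
We read these two surfaces through \eqref{eq: polar}.
\begin{itemize}
\item We have $T_0=S^1\times A$, where $A\subseteq D^3$ is the arc obtained
from $D^1$ by replacing $\frac16D^1$ with the semicircle $\frac16I$.
\item The set $d_{3/4}\times I$ is a 1-handle in the shell, attached to the
annulus along $d_{3/4}\times\{\pm e_1\}$. Its core is the semicircle
$\{1\}\times\frac34I\subseteq S^1\times D^3$. It respects orientations, since
it lies on one side of the annulus in the solid torus $\{y_3=0\}$. We use this
handle to define $\Sigma'$. Then $T_{3/4}$ and $\Sigma'$ coincide in
$\nu\gamma\setminus\nu_{1/2}\gamma$, and
$T_{3/4}\cap P=\frac12D^2\times\{\pm e_1\}$.
\end{itemize}
To make everything smooth, round the two corners of $A$ symmetrically, within
the region $y_2\le0$, $y_3=0$, $\frac16\le|y|<\frac15$. This rounds $T_0$, and
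we give $T_{3/4}$ and $\Sigma'$ the translated rounding.
\end{constr}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.9]
\draw (0,0) circle (1);
\draw[dashed] (0,0) circle (0.5);
\fill[gray!50] (0,0.25) circle (0.125);
\draw[very thick] (-1,0)--(1,0);
\node at (0.75,0.13) {$D^1$};
\node at (0.23,0.25) {$b$};
\draw[->] (1.1,0)--(1.5,0) node[midway,above] {$\kappa$};
\begin{scope}[xshift=2.6cm]
\draw (0,0) circle (1);
\draw[dashed] (0,0) circle (0.5);
\fill[gray!50] (0,0) circle (0.125);
\draw[very thick] (-1,0)--(-0.167,0) arc (180:360:0.167)--(1,0);
\node at (0.75,0.13) {$A$};
\end{scope}
\begin{scope}[xshift=5.3cm]
\draw (0,0) circle (1);
\draw[dashed] (0,0) circle (0.5);
\draw[very thick] (0,0) circle (0.167);
\draw[very thick] (0.75,0) circle (0.167);
\draw[->] (0.21,0)--(0.55,0);
\node at (0.35,0.12) {$h$};
\node at (0,-0.31) {$d_0$};
\node at (0.7,-0.33) {$d_{3/4}$};
\end{scope}
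\end{tikzpicture}
\caption{Left and middle: the map $\kappa$, in the plane $y_3=0$ of $D^3$.
Right: the map $h$ of $D^2$, which moves the neck. The dashed circles have
radius $\frac12$.}\label{fig}
\end{figure}

\begin{prop}\label{prop: Psi}
There is a diffeomorphism $\Psi\colon X^*\to Y$, equal to the identity on
$X\setminus\nu\gamma$, such that every $\nu\gamma$-standard surface $\Sigma$
satisfies
\begin{equation}\label{eq: Psi}
\Psi(\Sigma)=(\Sigma'\setminus\nu_{1/2}\gamma)\cup
\big(\tfrac12D^2\times\{\pm e_1\}\big).
\end{equation}
\end{prop}

\begin{proof}
See Figure \ref{fig}. Bend $D^1$ to $A$ across the half disk between them,
which misses the ball $b$. Then slide $b$ along the $e_2$-axis until it is
centered at $0$. It never meets $A$, because points of $A$ have $y_2\le0$ and
$|y|\ge\frac16>\frac18$. By (a) we get a diffeomorphism $\kappa$ of $D^3$,
equal to the identity near the boundary, with $\kappa(D^1)=A$ and
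$\kappa(y)=y-\frac14e_2$ near $b$.

The map $\id_{S^1}\times\kappa$, extended by the identity to $X$, carries
$\nu\overline\gamma$ onto $\nu_{1/8}\gamma$. It sends the boundary point
$(\theta,\frac14e_2+\frac18x)$ to $(\theta,\frac18x)$, which is
$(\frac18\theta,x)$ under \eqref{eq: polar}. So its restriction to
$X\setminus\Int\nu\overline\gamma$ extends over the surgery by
$(z,x)\mapsto(\frac18z,x)$. This gives a diffeomorphism $K\colon X^*\to Y$
with
\[
K(\Sigma)=(\Sigma\setminus\nu\gamma)\cup(S^1\times A)
=(\Sigma\setminus\nu\gamma)\cup T_0 .
\]

Let $h$ be a diffeomorphism of $D^2$ that is the identity near the boundary
and the translation $z\mapsto z+\frac34$ on $\frac15D^2$. Then
$h\times\id_{S^2}$ carries $T_0$ to $T_{3/4}$, and it extends by the identity
to $Y$. Put $\Psi=(h\times\id_{S^2})\circ K$. We obtain
$\Psi(\Sigma)=(\Sigma\setminus\nu\gamma)\cup T_{3/4}$, which is
\eqref{eq: Psi}.
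\end{proof}

\begin{cor}\label{cor: conjugate}
If $\Sigma_1,\Sigma_2$ are internally $\gamma$-stably isotopic, then they are
isotopic in $X^*$, by an isotopy that agrees with the given one on
$\partial X$.
\end{cor}

\begin{proof}
Let $G_t$ be an isotopy of $X$ relative to $\nu_{1/2}\gamma$ with
$G_1(\Sigma_1')=\Sigma_2'$. Regard it as an isotopy of $Y$ that is the
identity on $P$. By \eqref{eq: Psi}, $G_1$ carries $\Psi(\Sigma_1)$ to
$\Psi(\Sigma_2)$. Hence $\Psi^{-1}\circ G_t\circ\Psi$ is the required isotopy.
\end{proof}

\begin{rem}
Conjugation can be reversed, so the same proof gives a converse. Two
$\nu\gamma$-standard surfaces are internally $\gamma$-stably isotopic \emph{if
and only if} they are isotopic in $X^*$ relative to $\Psi^{-1}(P)$. This set
is a tubular neighborhood of a 2-sphere that meets each surface in two points.
\end{rem}

\subsection{The stabilization set}\label{sec: sets}
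Fix $\nu\gamma$-standard surfaces $\Sigma_1,\Sigma_2$, and let $W$ be the
interior of the manifold $X\setminus(\Sigma_1\cup\Sigma_2)$. It is connected,
since the surfaces have codimension two. Call a framing
$f'\colon\nu\gamma\to S^1\times D^3$ \emph{adapted} if both surfaces are
$\nu\gamma$-standard for it. A \emph{push off} of $\gamma$ is the small push
off for some adapted framing. Every direction field normal to the surfaces
along $\gamma$ arises in this way, by rotating the slices
$\{\theta\}\times D^3$ about $D^1$.

\begin{definition}[{\cite[Definition 2.2.1]{M}}]\label{def: set}
Let $\overline\gamma$ be the small push off for an adapted framing $f'$. Write
$X=X\#S^4$, taking the sum in a ball of $W\setminus\overline\gamma$, and let
$U$ be an unknotted loop in the $S^4$ summand. Call a diffeomorphism $\phi$ of
$X$ \emph{admissible for $f'$} if it fixes
$\Sigma_1\cup\Sigma_2\cup\partial X$ pointwise and carries
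$(\nu\overline\gamma,\overline\gamma)$ to $(\nu U,U)$. It transports the
framing of $\overline\gamma$ to $U$, and by (c) surgery on $U$ turns $S^4$
into a manifold $B(\phi)\in\{\Stab,\StabTwist\}$. The \emph{extended
stabilization set} $\Sbar(\Sigma_1,\Sigma_2,\gamma)$ consists of the manifolds
$B(\phi)$, for all adapted $f'$ and all $\phi$ admissible for $f'$.
\end{definition}

\subsubsection{Changing the framing}
The hypothesis of Theorem \ref{thm: A} refers to one framing $f$, whereas
$\Sbar$ involves all adapted framings. The usual proof of the uniqueness of
tubular neighborhoods lets us pass from one to the other.

\begin{lem}\label{lem: framing}
For every adapted framing $f'$ there is an adapted framing $f''$ such that
\begin{enumerate}
\item[(i)] $f''$ and $f$ define the same $\nu_{1/2}\gamma$ and the same
surfaces $\Sigma_1',\Sigma_2'$;
\item[(ii)] the small push offs for $f''$ and $f'$ are isotopic in $W$ as
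framed loops.
\end{enumerate}
\end{lem}

\begin{proof}
Write $f\circ(f')^{-1}=(g_1,g_2)$. This map fixes $S^1\times\{0\}$ and
preserves $S^1\times D^1$. The family of embeddings
\[
S^1\times D^3\to S^1\times\R^3,\qquad
(\theta,y)\mapsto\big(g_1(\theta,sy),\,s^{-1}g_2(\theta,sy)\big),
\qquad 0<s\le1,
\]
extends smoothly to $s=0$ by a map $(\theta,y)\mapsto(\theta,\rho(\theta)y)$.
Here $\rho$ is a loop in the group of orientation preserving linear maps that
preserve the $e_1$-axis. By Gram--Schmidt we deform $\rho$, within this group,
to a loop of rotations. The rotations preserving the axis form two components,
containing $\id$ and $R=\mathrm{diag}(-1,1,-1)$ respectively. So we may deform
$\rho$ further to be constantly $\id$ or $R$ on the half circle
$J=\{\theta:\operatorname{Re}\theta\ge0\}$.

Define $f''$ by $f\circ(f'')^{-1}(\theta,y)=(\theta,\rho(\theta)y)$. Then (i)
holds, because $\rho$ consists of rotations and the tube of Construction
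\ref{constr: model} lies over $J$ and is invariant under $R$.

We have joined $f\circ(f')^{-1}$ to $f\circ(f'')^{-1}$ by a path of embeddings
that fix $S^1\times\{0\}$ and send points off $S^1\times\R e_1$ to points off
$S^1\times\R e_1$. For small $\varepsilon$ they all send
$S^1\times\varepsilon D^3$ into the interior of $S^1\times D^3$. To get (ii),
scale the framed push off for $f'$ toward $\gamma$ by the factor
$\varepsilon$, follow this path, and scale back in the coordinates $f''$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm: A}}\label{sec: proof}
The handle of Construction \ref{constr: model} respects orientations and lies
in the ball $J\times D^3$, which meets each surface in the flat disk
$J\times D^1$. So $\Sigma_i'$ is a trivial internal stabilization of
$\Sigma_i$, and the given isotopy proves (1).

For (2), let $B=B(\phi)$ with $\phi$ admissible for $f'$, and take $f''$ from
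Lemma \ref{lem: framing}. By (i) the surfaces are internally $\gamma$-stably
isotopic for the framing $f''$. By Corollary \ref{cor: conjugate} they are
isotopic after surgery on the small push off for $f''$. By (ii) and (a), a
diffeomorphism of $X$ supported in $W$ takes this framed loop to the small
push off for $f'$, and $\phi$ takes the latter to the framed loop $U$. The
surgered manifold is thereby identified with $X\#B$, by a diffeomorphism that
is the identity on $\Sigma_1\cup\Sigma_2\cup\partial X$. This proves (2). In
both parts the resulting isotopy agrees with the given one on $\partial X$,
which proves the relative statement.

Finally, let $\overline\gamma$ be the small push off for an adapted framing.
An admissible $\phi$ preserves $W$, and $U$ is nullhomotopic in $W$. So if
such a $\phi$ exists, then $\overline\gamma=\phi^{-1}(U)$ is nullhomotopic in
$W$. Conversely, suppose that $\overline\gamma$ is nullhomotopic in
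$X\setminus(\Sigma_1\cup\Sigma_2)$, and hence in its interior $W$. As $W$ is
connected, $\overline\gamma$ is homotopic to $U$ in $W$. By (a) and (b), an
isotopy compactly supported in $W$ carries
$(\nu\overline\gamma,\overline\gamma)$ to $(\nu U,U)$. Its final map is
admissible, so $\Sbar(\Sigma_1,\Sigma_2,\gamma)$ is nonempty. \qed

\end{document}
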